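\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,esint}
\usepackage[margin=1in]{geometry}
\usepackage[parfill]{parskip}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\euc}{\mathrm{euc}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\vol}{\mathsf{vol}}
\newcommand{\G}{\mathrm{G}_2}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Div}{\operatorname{div}}

\begin{document}

\title{A Short Proof of Bubble Tree Convergence for Smith Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cheng, Karigiannis and Madnick proved that a sequence of associative Smith maps with bounded $3$-energy subconverges to a bubble tree. When the $\G$-structure is closed, they showed that no energy is lost, the necks have zero length, and the homotopy class is preserved. We give a short proof of this theorem and of the regularity theory beneath it, starting from $W^{1,3}$ solutions.

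One hole-filling inequality, proved with a cutoff function and Stokes's theorem, gives the continuity of weak solutions, the energy identity and the absence of necks. One comparison with an energy minimizer then gives both $C^{1,\beta}$-regularity and the mean value inequality. Apart from textbook analysis, we quote only Uhlenbeck's estimate for the homogeneous Euclidean $n$-Laplace system. The proof does not need the $\G$-structure to be closed, and it applies to every semi-calibration.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Motivation}

Let $(M,h)$ be a closed Riemannian manifold, isometrically embedded in $\R^d$. Let $n\ge2$, and let $\alpha$ be a smooth $n$-form on $M$ of comass at most one, meaning that $\alpha(w_1,\dots,w_n)\le|w_1\wedge\dots\wedge w_n|$. We do not assume that $d\alpha=0$. If $(\Sigma,g)$ is a smooth oriented Riemannian $n$-manifold, we call $u\in W^{1,n}_\loc(\Sigma;M)$ a \emph{Smith map} if
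\begin{equation}\label{eq:smith}
u^*\alpha=n^{-n/2}|du|_g^n\,\vol_g\qquad\text{almost everywhere}.
\end{equation}
Its energy on a set $U$ is $E(u;U)=\int_U|du|_g^n\,\vol_g$, and $E(u)=E(u;\Sigma)$. The equation and the energy depend only on the conformal class of $g$.

The main example is the $3$-form $\alpha=\varphi$ of a $\G$-structure with cross product $J$. In this case \eqref{eq:smith} is equivalent, by Lemma~\ref{lem:linear}, to the \emph{associative Smith equation}
\[
J\circ\Lambda^2du=\tfrac1{\sqrt3}|du|\,du\circ\ast
\]
of \cite{Sm}. Its solutions are weakly conformal parametrizations of associative submanifolds. Holomorphic curves and Cayley Smith maps are further examples.

Cheng--Karigiannis--Madnick \cite[Proposition 4.12, Theorems 5.1 and 5.2]{CKM} proved an analogue of Gromov's compactness theorem, with fixed domain, for associative Smith maps. Their proof has four separate analytic parts.
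\begin{enumerate}[(i)]
\item Continuity comes from a second order system, a div-curl estimate, and the duality between the Hardy space and $BMO$.
\item H\"older continuity of the gradient comes from Uhlenbeck's theorem and its refinement by Giaquinta--Modica, following Duzaar--Mingione.
\item The mean value inequality comes from a Bochner formula extended across the critical set, following Duzaar--Fuchs.
\item The neck estimate comes from capping off an annulus inside $M$, showing by a theorem of White that the resulting sphere is null-homotopic, and using $d\varphi=0$.
\end{enumerate}

Parts of the theorem can be reached in other ways. As noted in \cite{CKM}, Mou--Wang \cite{MW} obtain regularity and the energy identity for a class of systems that includes this one, also by Hardy space methods. Pankka--Pim \cite{PP} construct bubble trees for the wider class of quasiregular curves, with a closed form and locally uniform convergence. They rely on Ikonen's continuity and removability theorems \cite{I1,I2}, which use isoperimetric inequalities for integral currents. For $n$-harmonic maps already known to be $C^{1,\beta}$, the energy identity is due to Wang--Wei \cite{WW}, and both it and the no-neck property are contained in recent work of Di Matteo--Lamm \cite{DL}. These last results apply to Smith maps when $d\alpha=0$, once regularity has been proved.

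The aim of this paper is a complete proof that needs no Hardy spaces, currents, Bochner or Pohozaev identities, or topological energy gap.

\subsection{Methods and main results}

\textbf{Methods.} We cap off maps in $\R^d$ instead of in $M$. Given a Smith map on a ball or an annulus, we interpolate linearly to a constant across each boundary collar. This costs a bounded multiple of the collar energy and requires no continuity. The new map $w$ leaves $M$, and the extension of $\alpha$ to $\R^d$ is not closed, so $\int w^*\alpha$ need not vanish. However, it is bounded by a \emph{superlinear} power of the energy, and can be absorbed when the energy is small.

It follows that the collars carry a fixed fraction of the energy (Proposition~\ref{prop:hole}). Applied to balls this replaces (i), and applied to annuli it replaces (iv). Once $u$ is H\"older continuous, freezing the coefficients of $\alpha$ shows that $u$ almost minimizes energy among all $\R^d$-valued maps. A single comparison then replaces (ii) and (iii).

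The individual devices are not new; the contribution is the route through them. Lemma~\ref{lem:iso} is an isoperimetric inequality of the type introduced by Wente \cite{We}. Our proof of it uses extension by averages, as in Bourgain--Brezis--Mironescu \cite{BBM}, and Hedberg's way of splitting an integral \cite{He}. Hole-filling is due to Widman \cite{Wi}. Deriving H\"older continuity from an isoperimetric inequality goes back to Morrey, and is done for quasiregular curves in \cite{OP,I1}. Minimality for constant calibrations appears in \cite[Theorem 5.1]{HPP}, and freezing a functional is the method of Giaquinta--Giusti \cite{GG}. Lemma~\ref{lem:linear} is Smith's. The choice of scales in \S\ref{sec:construction} and the use of geometric decay along a neck follow \cite{PW,MS,CKM}.

\textbf{Main results.} Call a smooth metric $g$ on a subset of $\R^n$ \emph{admissible} if $\frac12g_\euc\le g\le2g_\euc$ and $|Dg|\le1$.

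\begin{thm}[$\ep$-regularity and mean value inequality]\label{thm:reg}
There are $\ep_0,C>0$ and $\beta\in(0,1)$, depending only on $\alpha$ and $M\subset\R^d$, with the following property. If $u\colon B(2)\to M$ is a Smith map for an admissible metric and $E(u;B(2))\le\ep_0$, then $u\in C^{1,\beta}(B(1))$ and
\[
\sup_{B(1)}|Du|+[Du]_{\beta;B(1)}\le C\,E(u;B(2))^{1/n}.
\]
Moreover, $u$ is smooth on $\{x\in B(1):Du(x)\ne0\}$.
\end{thm}

This contains Theorems 4.7 and 4.9 of \cite{CKM}, without the Ricci bound assumed in the latter. Interior regularity, removal of singularities and the energy gap follow in Corollary~\ref{cor:basic}.

Now let $(\Omega,g)$ be an oriented Riemannian $n$-manifold. Let $\Omega_k\subset\Omega$ be open sets such that each compact subset of $\Omega$ lies in $\Omega_k$ for large $k$, and let $g_k$ be metrics on $\Omega_k$ with $g_k\to g$ in $C^\infty_\loc$. We say that Smith maps $u_k\colon(\Omega_k,g_k)\to M$ \emph{converge modulo bubbling} to a finite energy Smith map $u\colon(\Omega,g)\to M$, with \emph{bubble points} $x_1,\dots,x_q$ and \emph{masses} $m_j\ge\ep_0$, if $u_k\to u$ in $C^1_\loc(\Omega\setminus\{x_1,\dots,x_q\})$ and
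\[
|du_k|^n_{g_k}\vol_{g_k}\to|du|_g^n\,\vol_g+\sum_jm_j\delta_{x_j}\qquad\text{as Radon measures on }\Omega.
\]
We allow $q=0$. We identify $S^n$ with $\R^n\cup\{\infty\}$ by stereographic projection.

\begin{thm}[Bubble tree convergence]\label{thm:main}
Let $(\Sigma,g)$ be closed, and let $u_k\colon\Sigma\to M$ be Smith maps with $E(u_k)\le E_0$. After passing to a subsequence, there are a finite tree of multi-indices $I$ with root $\varnothing$, a Smith map $u_{\infty,\varnothing}\colon\Sigma\to M$, and Smith maps $u_{\infty,I}\colon S^n\to M$ for $I\neq\varnothing$, such that the following hold.
\begin{enumerate}[(a)]
\item \emph{(Convergence.)} For each $I$, maps $u_{k,I}$ converge modulo bubbling to $u_{\infty,I}$, on $\Sigma$ if $I=\varnothing$ and on $\R^n$ otherwise. The bubble points $x_{Ij}$ and masses $m_{Ij}$ are indexed by the children $Ij$ of $I$. Here $u_{k,\varnothing}=u_k$ and, in normal coordinates centered at $x_{Ij}$,
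\[
u_{k,Ij}(y)=u_{k,I}(c_{k,Ij}+\lambda_{k,Ij}\,y),\qquad c_{k,Ij}\to0,\quad 0<\lambda_{k,Ij}\to0.
\]
\item \emph{(No energy loss.)} We have $m_I=E(u_{\infty,I})+\sum_jm_{Ij}$ for $I\ne\varnothing$, and
\[
\lim_{k\to\infty}E(u_k)=\sum_IE(u_{\infty,I}).
\]
\item \emph{(Zero neck length.)} The necks $N_{k,Ij}(\rho)=B(c_{k,Ij};\rho)\setminus B(c_{k,Ij};\lambda_{k,Ij}/\rho)$ satisfy
\[
\lim_{\rho\to0}\limsup_{k\to\infty}\ \diam u_{k,I}\big(N_{k,Ij}(\rho)\big)=0,
\]
and $u_{\infty,I}(x_{Ij})=u_{\infty,Ij}(\infty)$. In particular, if $\Sigma$ is connected, so is the union of the images of the $u_{\infty,I}$.
\item \emph{(Homotopy.)} For large $k$, the map $u_k$ is homotopic to the connected sum of the $u_{\infty,I}$ along the tree.
\end{enumerate}
\end{thm}

The theorem of \cite{CKM} is the case $n=3$, $\alpha=\varphi$, where (b)--(d) are proved under the assumption $d\varphi=0$.

\subsection{Organization and notation}

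The pointwise facts are in \S\ref{sec:linear}. The estimates, including Theorem~\ref{thm:reg}, are in \S\ref{sec:analysis}. Theorem~\ref{thm:main} is proved in \S\ref{sec:tree}.

\begin{itemize}
\item $B(x;r)$ is an open Euclidean ball, $B(r)=B(0;r)$, and $A(r,R)=B(R)\setminus B(r)$. Thus $A(0,R)=B(R)$, and $A(r,R)$ is empty if $r\ge R$.
\item $Du$ is the matrix of partial derivatives, and linear maps carry the Hilbert--Schmidt norm. We write $[\,\cdot\,]_{\beta;U}$ for the H\"older seminorm and $(u)_U=\fint_Uu\,dx$ for the average.
\item Constants $C$ depend only on $\alpha$ and $M\subset\R^d$. For admissible metrics, $E(u;U)$ is comparable to $\int_U|Du|^n\,dx$.
\item To \emph{rescale} is to replace $u(x)$ and $g_{ij}(x)$ by $u(c+\lambda x)$ and $g_{ij}(c+\lambda x)$ with $\lambda>0$. This preserves \eqref{eq:smith} and the energy, and it preserves admissibility if $\lambda\le1$.
\end{itemize}

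\section{The linear algebra of Smith maps}\label{sec:linear}

\begin{lemma}\label{lem:linear}
Let $L\colon V\to W$ be a linear map of Euclidean spaces, with $V$ oriented of dimension $n$. Put $\lambda=|L|/\sqrt n$, and let $\omega\in\Lambda^nW^*$ have comass at most one.
\begin{enumerate}[(a)]
\item We have $L^*\omega\le\lambda^n\vol_V$.
\item Suppose that $\omega(w_1,\dots,w_n)=\langle J(w_1\wedge\dots\wedge w_{n-1}),w_n\rangle$ for a vector cross product $J$, so that $J$ preserves the length of decomposable $(n-1)$-vectors. Then equality holds in (a) if and only if $J\circ\Lambda^{n-1}L=\lambda^{n-2}L\circ\ast$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume $\lambda>0$. Let $e_1,\dots,e_n$ be an oriented orthonormal basis and put $w_i=Le_i$. By Hadamard's inequality and the inequality of arithmetic and geometric means,
\[
\omega(w_1,\dots,w_n)\le|w_1|\cdots|w_n|\le\lambda^n .
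\]
This is (a). The equation in (b) says that $J(w_1\wedge\dots\wedge w_{n-1})=\lambda^{n-2}w_n$ for every such basis. If it holds, then $L^*\omega=\lambda^{n-2}|Le|^2\vol_V$ for every unit vector $e$, and averaging over an orthonormal basis gives equality in (a). Conversely, equality forces $|w_i|=\lambda$ for all $i$. Then $J(w_1\wedge\dots\wedge w_{n-1})$ has length at most $\lambda^{n-1}$ and inner product $\lambda^n$ with $w_n$, so it equals $\lambda^{n-2}w_n$.
\end{proof}

For $y\in M$, regard $\alpha_y$ as an $n$-covector on $\R^d$ by composing with the orthogonal projection onto $T_yM$. Extend its coefficients from $M$ to smooth compactly supported functions on $\R^d$. From now on $\alpha$ denotes the resulting form on $\R^d$. Pullbacks by maps into $M$ are unchanged, and $\alpha_y$ has comass at most one on $\R^d$ whenever $y\in M$.

\section{Analytic aspects of Smith maps}\label{sec:analysis}

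\subsection{An isoperimetric inequality}

\begin{lemma}\label{lem:iso}
If $w\in W^{1,n}_\loc(\R^n;\R^d)$ is constant outside a ball, then
\[
\Big|\int_{\R^n}w^*\alpha\Big|\le C\Big(\int_{\R^n}|Dw|^n\,dx\Big)^{1+\frac1n}.
\]
\end{lemma}
\begin{proof}
The coefficients of $\alpha$ are bounded and continuous, so both sides converge under mollification, and we may assume that $w$ is smooth. For $t\ge0$ put
\[
U(x,t)=\fint_{B(1)}w(x+ty)\,dy .
\]
Let $a=\|Dw\|_{L^n}$, and let $f$ be the Hardy--Littlewood maximal function of $|Dw|$. Differentiating in $x$ and $t$ and using H\"older's inequality, we get
\[
|DU(x,t)|\le\sqrt2\fint_{B(x;t)}|Dw|\le C\min\{f(x),\,a/t\}.
\]
Splitting the integral at $t=a/f$ gives $\int_0^\infty\min\{f,a/t\}^{n+1}dt=(1+\frac1n)\,af^n$. By the maximal theorem, $\|f\|_{L^n}\le Ca$. Hence
\[
\int_{\R^n\times(0,\infty)}|DU|^{n+1}\le Ca\int_{\R^n}f^n\le Ca^{n+1}.
\]
The form $U^*\alpha$ has compact support in $\R^n\times[0,T]$, and $d\alpha$ is bounded. So Stokes's theorem gives
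\[
\Big|\int_{\R^n}w^*\alpha-\int_{\R^n}U(\cdot,T)^*\alpha\Big|=\Big|\int_{\R^n\times[0,T]}U^*d\alpha\Big|\le Ca^{n+1}.
\]
As $T\to\infty$, the function $|DU(\cdot,T)|$ is $O(T^{-n})$ and is supported in a set of volume $O(T^n)$. The second integral on the left is therefore $O(T^{n-n^2})$, which tends to zero.
\end{proof}

\subsection{Energy of Smith maps on balls and annuli}

The next proposition is the main estimate. It fixes $\ep_0$ for the rest of the paper. Note that $r=0$ is allowed.

\begin{prop}[Hole-filling]\label{prop:hole}
There are $\ep_0>0$ and $C_0\ge2$ with the following property. Let $0\le4r<R$, and let $u$ be a Smith map on $A(r,R)$ for an admissible metric, with $E(u;A(r,R))\le\ep_0$. Then
\begin{equation}\label{eq:hole}
E(u;A(r,R))\le C_0\Big(E\big(u;A(r,2r)\big)+E\big(u;A(\tfrac R2,R)\big)\Big).
\end{equation}
\end{prop}
\begin{proof}
Let $X$ be the energy of $u$ on the middle region $A(2r,\frac R2)$, and let $Y$ be its total energy on the collars $A(r,2r)$ and $A(\frac R2,R)$. Put $w=u$ on the middle region. On each nonempty collar $K$ put
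\[
w=(u)_K+\zeta\,\big(u-(u)_K\big),
\]
where $\zeta$ is the affine function of $|x|$ that equals $1$ on the sphere adjoining the middle region and $0$ on the other boundary sphere of $K$. Extend $w$ by the constant $(u)_K$ beyond the latter sphere. Then $w\in W^{1,n}_\loc(\R^n;\R^d)$, and $w$ is constant outside $B(R)$.

Each $K$ is a dilate of the connected annulus $A(1,2)$. So the Poincar\'e inequality gives $\int_K|Dw|^n\le C\int_K|Du|^n$, with $C$ independent of $r$ and $R$. By \eqref{eq:smith} and Lemma~\ref{lem:iso},
\[
n^{-n/2}X=\int_{A(2r,R/2)}w^*\alpha\le\Big|\int_{\R^n}w^*\alpha\Big|+CY\le C(X+Y)^{1+\frac1n}+CY\le C\ep_0^{1/n}(X+Y)+CY.
\]
For small $\ep_0$ this gives $X\le CY$.
\end{proof}

Define $\gamma\in(0,1)$ by $2^{-n\gamma}=1-C_0^{-1}$. Then \eqref{eq:hole} is equivalent to
\begin{equation}\label{eq:decay}
E\big(u;A(2r,\tfrac R2)\big)\le2^{-n\gamma}E\big(u;A(r,R)\big).
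\end{equation}
This also holds when $4r\ge R$, since the left side is then zero.

\begin{cor}[H\"older continuity]\label{cor:holder}
Under the hypotheses of Theorem~\ref{thm:reg}, we have $[u]_{\gamma;B(3/2)}\le CE(u;B(2))^{1/n}$.
\end{cor}
\begin{proof}
Iterating \eqref{eq:decay} with $r=0$ gives $\int_{B(x;s)}|Du|^n\le Cs^{n\gamma}E(u;B(2))$ for all $x\in B(\frac74)$ and $s\le\frac14$. The claim follows from Morrey's Dirichlet growth theorem \cite[Chapter 5]{GM}.
\end{proof}

\begin{cor}[Diameter of a neck]\label{cor:neck}
In Proposition~\ref{prop:hole}, suppose that $r>0$ and $R\le1$. Then
\[
\diam u\big(A(2r,\tfrac R2)\big)\le CE\big(u;A(r,R)\big)^{1/n}.
\]
\end{cor}
\begin{proof}
Put $A_j=A(2^jr,2^{-j}R)$ and $a=E(u;A_0)^{1/n}$. By \eqref{eq:decay}, $E(u;A_j)^{1/n}\le2^{-j\gamma}a$. If $j\ge1$ and $x\in A_j$, then $B(x;\frac12|x|)\subset A_{j-1}$. By Corollary~\ref{cor:holder} and rescaling, the image of $B(x;\frac14|x|)$ has diameter at most $C2^{-j\gamma}a$.

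The set $A_j\setminus A_{j+1}$ lies in two dilates of $A(1,2)$. It is therefore covered by at most $C(n)$ of these balls with centers in it. Together these finitely many open balls cover the connected set $A_1$, so any two points of $A_1$ are joined by a chain of distinct overlapping balls. Thus $\diam u(A_1)\le C\sum_{j\ge1}2^{-j\gamma}a\le Ca$.
\end{proof}

\subsection{The $\ep$-regularity theorem}

We use the following classical estimate, on which \cite{CKM} also relies. It concerns the flat metric and maps with no constraint on their values.

\begin{thm}[Uhlenbeck \cite{U}; see also \cite{GiMo}]\label{thm:U}
There are $\sigma\in(0,1)$ and $C$, depending only on $n$ and $d$, such that the following holds. If $v\in W^{1,n}(B(r);\R^d)$ minimizes $\int_{B(r)}|Dv|^n\,dx$ among maps with the same boundary values, then $v$ is $C^1$ in $B(r)$ and
\[
\sup_{B(r/2)}|Dv|+r^\sigma[Dv]_{\sigma;B(r/2)}\le C\Big(\fint_{B(r)}|Dv|^n\,dx\Big)^{1/n}.
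\]
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:reg}]
Put $a=E(u;B(2))^{1/n}$ and fix $x_0\in B(1)$. Change coordinates by $x\mapsto x_0+g(x_0)^{-1/2}x$, so that $x_0$ becomes the origin and $g(0)=g_\euc$. This distorts lengths by a factor of at most $\sqrt2$, so the new ball $B(\frac14)$ lies in the old ball $B(\frac32)$. By admissibility and Corollary~\ref{cor:holder},
\begin{equation}\label{eq:freeze}
|g-g_\euc|+|u-u(0)|\le Cr^\gamma\quad\text{on }B(r),\qquad 0<r\le\tfrac14 .
\end{equation}

\textbf{Step One: Comparison with a minimizer.} Let $v$ minimize $\int_{B(r)}|Dv|^n$ in $u+W^{1,n}_0(B(r);\R^d)$. Let $\alpha_0$ be the constant form $\alpha_{u(0)}$ on $\R^d$. It is closed and has comass at most one. Stokes's theorem gives $\int_{B(r)}u^*\alpha_0=\int_{B(r)}v^*\alpha_0$, after approximating $u$ by smooth maps and $v-u$ by compactly supported ones. Using \eqref{eq:smith} and \eqref{eq:freeze} for the first inequality, and Lemma~\ref{lem:linear}(a) for the second, we obtain
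\[
(1-Cr^\gamma)\int_{B(r)}|Du|^n\le n^{n/2}\int_{B(r)}u^*\alpha_0=n^{n/2}\int_{B(r)}v^*\alpha_0\le\int_{B(r)}|Dv|^n .
\]
Now apply Clarkson's inequality $|\frac{\xi-\eta}2|^n+|\frac{\xi+\eta}2|^n\le\frac12(|\xi|^n+|\eta|^n)$ to $Du$ and $Dv$. Since $\frac12(u+v)$ has at least as much Euclidean energy as $v$,
\begin{equation}\label{eq:compare}
\int_{B(r)}|Du-Dv|^n\le2^{n-1}\int_{B(r)}\big(|Du|^n-|Dv|^n\big)\le Cr^\gamma\int_{B(r)}|Du|^n .
\end{equation}

\textbf{Step Two: The gradient estimate.} Write $\Psi_s(F)=(\fint_{B(s)}|F|^n)^{1/n}$, and put $\xi_r=Dv(0)$ and $\kappa=\gamma/(2n)$. We have $\Psi_r(Dv)\le\Psi_r(Du)$. So \eqref{eq:compare} and Theorem~\ref{thm:U} give, for $0<s\le r/2$,
\begin{equation}\label{eq:excess}
\Psi_s(Du-\xi_r)\le C\Big(\frac rs\,r^{2\kappa}+\Big(\frac sr\Big)^\sigma\Big)\Psi_r(Du),\qquad|\xi_r|\le C\Psi_r(Du).
\end{equation}
Fix $r_0\le\frac14$ with $r_0^\kappa\le\frac12$. We use \eqref{eq:excess} twice.

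First, it shows that
\[
\Psi_s(Du)\le C\Psi_r(Du)\qquad\text{whenever }r^{1+\kappa}\le s\le r\le r_0 ,
\]
the case $s>r/2$ being trivial. Starting from $r_0$, any radius $r\le r_0$ is reached in at most $1+\log|\log r|/\log(1+\kappa)$ such steps. Hence
\[
\Psi_r(Du)\le C|\log r|^{C}a\qquad\text{for }0<r\le r_0 .
\]
Second, take $s=r^{1+\kappa}$ in \eqref{eq:excess} and put $\beta=\kappa\sigma/2$. Since $\beta(1+\kappa)<\kappa\sigma$, we get
\[
\Psi_s(Du-\xi_r)\le Cr^{\kappa\sigma}|\log r|^Ca\le Cs^\beta a .
\]
Returning to the original coordinates, we have found a uniform $s_0>0$ such that
\[
\inf_\xi\Big(\fint_{B(x_0;s)}|Du-\xi|^n\Big)^{1/n}\le Cs^\beta a\qquad\text{for all }x_0\in B(1),\ 0<s\le s_0 .
\]
Also $\|Du\|_{L^n(B(2))}\le Ca$. By Campanato's characterization of H\"older spaces \cite[Chapter 5]{GM}, these two bounds imply that the $C^{0,\beta}(B(1))$-norm of $Du$ is at most $Ca$.

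\textbf{Step Three: Smoothness off the critical set.} Fix $x\in B(1)$. By Lemma~\ref{lem:linear}(a), the expression $n^{-n/2}|L|_g^n\,\vol_g-L^*\alpha_{u(x)}$ is nonnegative for all linear $L\colon\R^n\to\R^d$. It vanishes at $L=du_x$, so its derivative in $L$ vanishes there too. In the direction $d\eta\otimes e_i$, where $\eta\in C_c^\infty(B(1))$ and $e_i$ is a standard basis vector of $\R^d$, this says
\[
n^{1-n/2}|du|_g^{n-2}\langle du^i,d\eta\rangle_g\,\vol_g=d\eta\wedge u^*(\iota_{e_i}\alpha).
\]
Integrating by parts, we see that $u$ is a weak solution of
\[
\Div_g\big(|du|_g^{n-2}du^i\big)\,\vol_g=n^{n/2-1}\,u^*d(\iota_{e_i}\alpha),\qquad i=1,\dots,d .
\]
This system has the form $\Div F(x,Du)=G(u,Du)$. Here $G$ is smooth, and for $\xi\ne0$ the map $F(x,\xi)$ is smooth with $\partial F/\partial\xi$ positive definite. Near a point where $Du\ne0$, the difference quotients of $u$ therefore solve uniformly elliptic linear systems in divergence form, with coefficients and data bounded in $C^{0,\beta}$. The Schauder estimates \cite[Chapter 5]{GM} give $u\in C^{2,\beta}$ there, and then $u\in C^\infty$ by induction.
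\end{proof}

\subsection{Interior regularity, removable singularities and the energy gap}

\begin{cor}\label{cor:basic}
The following hold.
\begin{enumerate}[(a)]
\item Every Smith map is of class $C^{1,\beta}_\loc$, and is smooth where $du\ne0$.
\item A finite energy Smith map on $\Sigma\setminus\{x\}$ extends to a Smith map on $\Sigma$, which is $C^{1,\beta}_\loc$ by (a).
\item A Smith map on the round $S^n$ with energy at most $\ep_0$ is constant.
\end{enumerate}
\end{cor}
\begin{proof}
(a) Take normal coordinates at any point and rescale by a small factor. Then Theorem~\ref{thm:reg} applies.

(b) In coordinates around $x$, the map is bounded, is $C^1$ on every line missing $x$, and has gradient in $L^n$. So it is $W^{1,n}$ across $x$, and \eqref{eq:smith} still holds almost everywhere.

(c) View $u$ as a Smith map on flat $\R^n$. Theorem~\ref{thm:reg} applied to $u(Rx)$ gives $|Du|\le C/R$ on $B(R)$. Let $R\to\infty$.
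\end{proof}

\subsection{Convergence modulo bubbling}

\begin{prop}\label{prop:compact}
Let $\Omega_k$ and $g_k$ be as in the definition of convergence modulo bubbling, and let $u_k\colon(\Omega_k,g_k)\to M$ be Smith maps with energy at most $E_0$. Then a subsequence converges modulo bubbling to a Smith map with energy at most $E_0$. If $du_k$ is bounded in $L^p$ for some $p\in(n,\infty]$, there are no bubble points.
\end{prop}
\begin{proof}
Pass to a subsequence along which the energy measures converge to a Radon measure $\nu$. Then $\nu(\Omega)\le E_0$, so the set $\mathcal S=\{x:\nu(\{x\})\ge\ep_0\}$ is finite. Each $x\notin\mathcal S$ has a compact neighborhood of $\nu$-measure less than $\ep_0$, on which $u_k$ has energy less than $\ep_0$ for large $k$. After rescaling in normal coordinates, Theorem~\ref{thm:reg} bounds $u_k$ in $C^{1,\beta}$ near $x$.

By the Arzel\`a--Ascoli theorem, a subsequence converges in $C^1_\loc(\Omega\setminus\mathcal S)$. The limit $u$ is a Smith map with energy at most $E_0$, and it extends to $\Omega$ by Corollary~\ref{cor:basic}(b). Off $\mathcal S$ we have $\nu=|du|_g^n\,\vol_g$, so $\nu$ has the required form. Finally, an $L^p$ bound gives $E(u_k;B)=O(\vol_{g_k}(B)^{1-n/p})$ uniformly on small balls $B$, so in that case $\nu$ has no atoms.
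\end{proof}

\section{The bubble tree}\label{sec:tree}

\subsection{Overview}\label{sec:overview}

The tree is built by repeating one operation. Suppose that Smith maps $u_k\colon(\Omega_k,g_k)\to M$ with energy at most $E_0$ converge modulo bubbling to $u$, and let $x$ be a bubble point of mass $m$. Take oriented normal coordinates for $g$ centered at $x$. Fix $\delta\in(0,1]$ so small that $\overline{B(2\delta)}$ lies in the chart and contains no other bubble point, and that $g_k$ is admissible there for large $k$.

Given $c_k\to0$ and $0<\lambda_k\to0$, put
\[
v_k(y)=u_k(c_k+\lambda_ky)\quad\text{for }|y|<\delta/\lambda_k,\qquad N_k(\rho)=B(c_k;\rho)\setminus B(c_k;\lambda_k/\rho).
\]
The $v_k$ are Smith maps with energy at most $E_0$, for rescaled metrics that converge to $g_\euc$ in $C^\infty_\loc(\R^n)$. By Proposition~\ref{prop:compact}, we may pass to a subsequence that converges modulo bubbling on $\R^n$. Call the limit $v$, the bubble points $y_j$, and the masses $m_j$. By conformal invariance and Corollary~\ref{cor:basic}(b), $v$ extends to a $C^1$ Smith map on $S^n$.

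We first choose $c_k$ and $\lambda_k$ so that the masses decrease, which makes the tree finite. We then show that nothing is lost on the necks $N_k(\rho)$.

\subsection{Construction of the bubble tree}\label{sec:construction}

\begin{lemma}\label{lem:scale}
We can choose $c_k$ and $\lambda_k$ so that $E(u_k;B(c_k;\lambda_k))=m-\frac12\ep_0$ for large $k$, and $m_j\le m-\frac12\ep_0$ for all $j$.
\end{lemma}
\begin{proof}
Consider the balls $B(c;\lambda)$ with $|c|\le\delta$ and $\lambda\le\delta$ on which $u_k$ has energy at least $m-\frac12\ep_0>0$. For each fixed $\rho\in(0,\delta]$, the ball $B(\rho)$ is one of them once $k$ is large. The energy is continuous in $(c,\lambda)$, so there is such a ball $B(c_k;\lambda_k)$ of least radius. Its energy is exactly $m-\frac12\ep_0$, and $0<\lambda_k\to0$. Also $c_k\to0$, because $du_k$ is uniformly bounded on compact subsets of $\overline{B(2\delta)}\setminus\{0\}$.

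Suppose that $m_j>m-\frac12\ep_0$. Then for large $k$,
\[
E\big(u_k;B(c_k+\lambda_ky_j;\tfrac12\lambda_k)\big)=E\big(v_k;B(y_j;\tfrac12)\big)>m-\tfrac12\ep_0 ,
\]
which contradicts the minimality of $\lambda_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Apply Proposition~\ref{prop:compact} on $\Sigma$. At each bubble point, perform the operation of \S\ref{sec:overview} with the choices of Lemma~\ref{lem:scale}, and repeat at every new bubble point. Each step produces finitely many bubble points. All masses lie in $[\ep_0,E_0]$, and they drop by at least $\frac12\ep_0$ from parent to child. So the process stops after finitely many steps, and we pass to a subsequence only finitely often.
\end{proof}

\subsection{No energy loss and zero neck length}

\begin{prop}\label{prop:noneck}
In the setting of \S\ref{sec:overview}, suppose that $\liminf_kE(u_k;B(c_k;\lambda_k))>m-\ep_0$. Then
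\begin{equation}\label{eq:noneck}
\lim_{\rho\to0}\limsup_{k\to\infty}\Big(E\big(u_k;N_k(\rho)\big)+\diam u_k\big(N_k(\rho)\big)\Big)=0 .
\end{equation}
Moreover, $m=E(v)+\sum_jm_j$ and $u(x)=v(\infty)$.
\end{prop}
\begin{proof}
Take $\rho<\delta$ so small that all the $y_j$ lie in $B(1/\rho)$. As $k\to\infty$,
\begin{equation}\label{eq:limits}
E\big(u_k;B(c_k;\rho)\big)\to m+E\big(u;B(\rho)\big),\qquad
E\big(u_k;B(c_k;\lambda_k/\rho)\big)\to E\big(v;B(1/\rho)\big)+\sum_jm_j .
\end{equation}
The neck $N_k(\rho)$ lies in $B(c_k;\rho)\setminus B(c_k;\lambda_k)$. By the first limit and the hypothesis, its energy is less than $\ep_0$ when $\rho$ is small and $k$ is large. So Proposition~\ref{prop:hole} and Corollary~\ref{cor:neck} apply to it, with middle region $N_k(\rho/2)$. We have $C^1$ convergence of $u_k$ to $u$ on the outer collar, and of $v_k$ to $v$ on the rescaled inner collar. Therefore
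\[
\limsup_{k\to\infty}\Big(E\big(u_k;N_k(\rho)\big)+\big[\diam u_k\big(N_k(\tfrac\rho2)\big)\big]^n\Big)\le C\Big(E\big(u;A(\tfrac\rho2,\rho)\big)+E\big(v;A(\tfrac1\rho,\tfrac2\rho)\big)\Big).
\]
The right side tends to zero with $\rho$, since $u$ and $v$ have finite energy. This proves \eqref{eq:noneck}.

Subtracting the two limits in \eqref{eq:limits} and letting $\rho\to0$ now gives $m=E(v)+\sum_jm_j$. Finally, fix a unit vector $e$. The points $c_k+\rho e$ and $c_k+\lambda_ke/\rho$ lie in the closure of $N_k(\rho)$, and their images under $u_k$ converge to $u(\rho e)$ and $v(e/\rho)$. By \eqref{eq:noneck}, $|u(\rho e)-v(e/\rho)|\to0$ as $\rho\to0$. Hence $u(x)=v(\infty)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b) and (c)]
By Lemma~\ref{lem:scale}, Proposition~\ref{prop:noneck} applies at every edge of the tree. This gives (c) and the first identity in (b). Since $\Sigma$ is compact, $E(u_k)\to E(u_{\infty,\varnothing})+\sum_im_i$, where $i$ runs over the children of the root. Substituting the first identity repeatedly gives the second.
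\end{proof}

\begin{rmk}
The centers and scales of \cite[\S5.2]{CKM} satisfy $E(u_k;B(c_k;\lambda_k))\to m-\eta_0$, where $\eta_0$ is any sufficiently small positive constant. With $\eta_0<\ep_0$, Proposition~\ref{prop:noneck} applies to the tree constructed there as well.
\end{rmk}

\subsection{Preservation of homotopy}

\begin{proof}[Proof of Theorem~\ref{thm:main}(d)]
We write down the connected sum as a map on $\Sigma$ and check that it is uniformly close to $u_k$. The \emph{nodes} of $u_{\infty,I}$ are the points $x_{Ij}$ and, if $I\ne\varnothing$, the point $\infty$. Near $\infty$ we use the coordinate $y/|y|^2$. Take $\rho$ so small that the coordinate balls of radius $3\rho$ about the nodes are disjoint. Let $f_I$ be $u_{\infty,I}$ precomposed with a radial map that collapses each ball of radius $2\rho$ to its node and is the identity outside the balls of radius $3\rho$. Then $f_I$ is homotopic to $u_{\infty,I}$ relative to the nodes, and $f_I\to u_{\infty,I}$ uniformly as $\rho\to0$.

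Use the rescalings to identify the domain of each $u_{k,I}$ with a subset of $\Sigma$. For large $k$, the manifold $\Sigma$ is divided along spheres into the necks $N_{k,Ij}(\rho)$ and the pieces
\[
P_{k,I}=D_I\setminus\bigcup_jB(c_{k,Ij};\rho),\qquad D_\varnothing=\Sigma,\qquad D_I=\overline{B(1/\rho)}\ \text{ for }I\ne\varnothing .
\]
Define $w_k\colon\Sigma\to M$ to be $f_I$ on $P_{k,I}$, and the constant $u_{\infty,I}(x_{Ij})=u_{\infty,Ij}(\infty)$ on $N_{k,Ij}(\rho)$. For large $k$ these definitions agree on the dividing spheres. The continuous map $w_k$ is the connected sum of the $u_{\infty,I}$ along the tree.

For fixed $\rho$ and large $k$, the pieces $P_{k,I}$ lie in a fixed compact set containing no node, on which $u_{k,I}\to u_{\infty,I}$ uniformly. On a neck $w_k$ is constant, so $|u_k-w_k|$ exceeds its value at a boundary point by at most the diameter of the image of the neck under $u_k$. By (c), it follows that
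\[
\lim_{\rho\to0}\limsup_{k\to\infty}\ \sup_\Sigma|u_k-w_k|=0 .
\]
Fix $\rho$ small. For all large $k$, the linear homotopy from $u_k$ to $w_k$ stays in a tubular neighborhood of $M$. Composing it with the nearest point projection gives a homotopy in $M$.
\end{proof}

\end{document}
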